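# Multiplicative Ehresmann connections on proper Lie groupoids by a single average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernandes and Mărcuț proved that every bundle of ideals of a proper Lie groupoid admits a multiplicative Ehresmann connection. Their proof uses the linearization theorem for proper groupoids and a Morita invariance theorem. We give a one-page proof that uses neither, and no cohomology. The connection form is an explicit integral, and its multiplicativity is a two-term telescoping identity. The same formula, without the integral, also proves their Morita invariance theorem.

## 1. Introduction

### 1.1. The theorem

Let $G\rightrightarrows M$ be a Lie groupoid, with $gh$ defined when $s(g)=t(h)$. Manifolds are second countable, and bases of groupoids are Hausdorff. The groupoid is *proper* if $G$ is Hausdorff and $(t,s)\colon G\to M\times M$ is a proper map.

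Differentiating the structure maps gives the tangent groupoid $TG\rightrightarrows TM$. We write its product as $vw=dm(v,w)$, defined when $ds(v)=dt(w)$. Since $dm$ is linear,
$$
(v+v')(w+w')=vw+v'w' \tag{1}
$$
for composable pairs $(v,w)$ and $(v',w')$ over the same pair of arrows.

Let $0_g$ be the zero vector at $g$, so that $0_g0_h=0_{gh}$. The map $z\mapsto 0_gz$ is left translation on $\ker dt$, and $z\mapsto z0_g$ is right translation on $\ker ds$. Put $A=(\ker dt)|_M$, and let $\mathfrak g_x=A_x\cap\ker ds$ be the isotropy Lie algebra at $x$. Arrows act by conjugation:
$$
g\cdot\xi=0_g\,\xi\,0_{g^{-1}}\in\mathfrak g_{t(g)}\qquad(\xi\in\mathfrak g_{s(g)}).
$$

A *bundle of ideals* is a vector subbundle $\mathfrak k\subset A$ with $\mathfrak k_x\subset\mathfrak g_x$ for all $x$ and $g\cdot\mathfrak k_{s(g)}=\mathfrak k_{t(g)}$ for all $g$. It determines a vector subbundle $K\subset TG$:
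$$
K_g=\mathfrak k_{t(g)}\,0_g=0_g\,\mathfrak k_{s(g)}\subset\ker ds\cap\ker dt .
$$
A *multiplicative Ehresmann connection* for $\mathfrak k$ is a vector subbundle $E\subset TG$ such that $TG=E\oplus K$ and $E\rightrightarrows TM$ is a Lie subgroupoid of $TG\rightrightarrows TM$.

**Theorem A** (Fernandes–Mărcuț [FM, Theorem 4.2 and the theorem in the introduction]). *Let $G\rightrightarrows M$ be a proper Lie groupoid.*

1. *Every bundle of ideals of $G$ admits a multiplicative Ehresmann connection.*
2. *If $\Phi\colon G\to H$ is a surjective submersive morphism of Lie groupoids covering $\mathrm{id}_M$, then $\ker d\Phi$ has a complementary subbundle $E$ that is a Lie subgroupoid $E\rightrightarrows TM$ of $TG$.*

### 1.2. Previous work

The proof in [FM] has four steps.

1. Existence of a connection is shown to be Morita invariant.
2. The linearization theorem of Weinstein and Zung [W, Z, CS] shows that $G$ is locally Morita equivalent to the action groupoid of a compact group.
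3. Such action groupoids are treated with an equivariant splitting.
4. The local connections are glued with an invariant partition of unity.

To my knowledge this is the only complete proof of Theorem A in the literature. The recent papers [BCM, LM] refer to [FM] for the result.

There is also a cohomological approach. Laurent-Gengoux, Stiénon and Xu introduced these connections for groupoid extensions and defined an obstruction class in a "horizontal" cohomology [LSX, §6.4]. Grad extended the class to bundles of ideals. He observed that Theorem A would follow from a vanishing theorem for horizontal cohomology, which he left to be proved [G1; G2, §4.4].

Among related results, existence for $S^1$-central extensions of proper groupoids is in [TX, Proposition 2.5]. Lau and Mărcuț use averaging to treat proper *families* of Lie groupoids, that is, morphisms onto a unit groupoid [LM, Theorem 6.4].

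### 1.3. What is new

The contribution is a direct proof of Theorem A in full generality. We show that $E=\ker\alpha$ is a multiplicative Ehresmann connection, where
$$
\alpha(v)=\int_{t^{-1}(s(g))}\big(\theta(vu_h)-g\cdot\theta(u_h)\big)\,d\mu^{s(g)}(h),\qquad v\in T_gG .
$$
Here $\theta$ is an ordinary connection form that is left-equivariant on $\ker dt$, the vector $u_h\in T_hG$ is *any* vector composable with $v$, and $\mu$ is a normalized Haar system.

Properness is needed only to provide $\mu$. This is elementary and standard, and the construction is included in §3, so the proof depends on no cited result. Compared with [FM], it needs no linearization theorem, no Morita equivalences and no gluing of local connections. Compared with the cohomological approach, it needs no cochain complex, obstruction class or vanishing theorem.

In §4, which is not used for Theorem A, the same formula gives a direct proof of Morita invariance [FM, Theorem 4.1].

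Two ideas are borrowed. Averaging with a Haar system and a cutoff function is the method of [T] and [C, Proposition 1]. Arranging that an expression does not depend on the choice of a lift, so that it can be averaged, is the idea behind the projectable cochains of [GM] and the vanishing theorems in [CMS] and [CD, §3.1]; see also [AC]. The observation here is that a suitable choice of $\theta$ gives this independence from the start.

## 2. Proof of Theorem A

A proper Lie groupoid has a *normalized Haar system* (see §3). This is a family of probability measures $\mu^x$ on the fibres $t^{-1}(x)$ with two properties:

- **(H1)** Left translation $h\mapsto gh$ carries $\mu^{s(g)}$ to $\mu^{t(g)}$.
- **(H2)** The $\mu^x$ come from a smooth density along the $t$-fibres, and $t$ is proper on its support.

By a *form* we mean a smooth family of linear maps $T_gG\to\mathfrak k_{t(g)}$. We construct a form $\alpha$ such that
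$$
\alpha(\xi0_g)=\xi,\qquad \alpha(vw)=\alpha(v)+g\cdot\alpha(w) \tag{2}
$$
for all $\xi\in\mathfrak k_{t(g)}$ and all composable $v\in T_gG$, $w\in TG$.

**Step 1: the initial form.** Choose a vector bundle projection $l\colon A\to\mathfrak k$ and a subbundle $C\subset TG$ complementary to $\ker dt$. Every vector in $\ker d_ht$ is uniquely of the form $0_ha$ with $a\in A_{s(h)}$. Define a form $\theta$ by
$$
\theta(0_ha)=h\cdot l(a),\qquad \theta|_C=0 .
$$
Since $0_g(0_ha)=0_{gh}a$ and $\xi0_h=0_h(h^{-1}\cdot\xi)$, we have
$$
\theta(0_gz)=g\cdot\theta(z),\qquad \theta(\xi0_h)=\xi \tag{3}
$$
whenever $s(g)=t(h)$, $z\in\ker d_ht$ and $\xi\in\mathfrak k_{t(h)}$.

**Step 2: take a difference.** Let $v\in T_gG$ and $h\in t^{-1}(s(g))$. Since $t$ is a submersion, there is $u\in T_hG$ with $dt(u)=ds(v)$. Put
$$
\alpha_h(v)=\theta(vu)-g\cdot\theta(u)\ \in\ \mathfrak k_{t(g)} . \tag{4}
$$

*This does not depend on $u$.* Any other choice is $u+z$ with $z\in\ker d_ht$. By (1), $v(u+z)=vu+0_gz$. So (4) changes by $\theta(0_gz)-g\cdot\theta(z)$, which is zero by (3).

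We use this freedom three times.

(a) Taking the unique admissible $u$ in $C_h$ shows that $\alpha_h(v)$ is smooth in $(v,h)$ and linear in $v$.

(b) For $v=\xi0_g\in K_g$, take $u=0_h$. Then (3) gives $\alpha_h(\xi0_g)=\theta(\xi0_{gh})=\xi$.

(c) Let $v\in T_gG$, $w\in T_kG$ and $u\in T_hG$ be composable, in this order. Then $wu\in T_{kh}G$ is an admissible choice for computing $\alpha_{kh}(v)$. Hence
$$
\begin{aligned}
\alpha_h(vw)&=\theta(vwu)-(gk)\cdot\theta(u)\\
&=\big[\theta(v(wu))-g\cdot\theta(wu)\big]+g\cdot\big[\theta(wu)-k\cdot\theta(u)\big]\\
&=\alpha_{kh}(v)+g\cdot\alpha_h(w).
\end{aligned}
$$

**Step 3: average.** For $v\in T_gG$ define
$$
\alpha(v)=\int_{t^{-1}(s(g))}\alpha_h(v)\,d\mu^{s(g)}(h).
$$
The integrand takes values in the single vector space $\mathfrak k_{t(g)}$. By (a), (H2) and differentiation under the integral sign, $\alpha$ is a form.

The measures have mass one, so (b) gives the first identity in (2). For the second, integrate (c) against $\mu^{s(k)}$. By (H1), the map $h\mapsto kh$ carries this measure to $\mu^{t(k)}=\mu^{s(g)}$. So the term $\alpha_{kh}(v)$ integrates to $\alpha(v)$, and (2) follows.

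**Step 4: take the kernel.** By the first identity in (2), $E=\ker\alpha$ is a vector subbundle complementary to $K$. By the second, $E$ is closed under products. A unit $e$ of $TG$ satisfies $\alpha(e)=\alpha(ee)=2\alpha(e)$, so $e\in E$. Then
$$
0=\alpha(vv^{-1})=\alpha(v)+g\cdot\alpha(v^{-1})
$$
shows that $E$ is closed under inversion.

Since $K\subset\ker ds\cap\ker dt$, the bundle maps $ds,dt\colon E\to TM$ are fibrewise surjective. They cover the submersions $s$ and $t$, so they are submersions. Thus $E\rightrightarrows TM$ is a Lie subgroupoid, which proves part 1.

For part 2, note that $\ker d\Phi$ is a vector subbundle of $TG$. It lies in $\ker ds\cap\ker dt$ because $\Phi$ covers the identity. It is stable under left and right translations because $\Phi$ is a morphism. Hence $\mathfrak k=(\ker d\Phi)|_M$ is a bundle of ideals with $K=\ker d\Phi$, and part 1 applies. ∎

**Remarks.**

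(i) If $G$ is a compact Lie group, then $\alpha(a)=\int_G \mathrm{Ad}_h\, l(\mathrm{Ad}_h^{-1}a)\,dh$ for $a$ in its Lie algebra. So the proof extends the classical construction of an invariant complement by averaging a projection.

(ii) Steps 2–4 use only the properties (3) of $\theta$. A form that already satisfies (2) has these properties, and the construction returns it unchanged.

(iii) In [FM], forms take values in $\mathfrak k_{s(g)}$. The connection form in that convention is $v\mapsto g^{-1}\cdot\alpha(v)$.

## 3. Normalized Haar systems

The following fact is standard; see [T] and [C, §2.1]. We prove it to keep the paper self-contained.

**Lemma.** *Every proper Lie groupoid has a normalized Haar system.*

*Proof.* Choose a fibre metric on $A$ and extend it to $\ker dt$ by left translation. The Riemannian measures $\lambda^x$ on the $t$-fibres are smooth and left-invariant. It remains to cut them off and normalize.

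For $S\subset M$, let $[S]=s(t^{-1}(S))$ be the union of the orbits meeting $S$. If $S$ is open, so is $[S]$. If $S$ is compact, then $[S]$ is closed: when $t(g_n)\in S$ and $s(g_n)$ converges, properness gives a convergent subsequence of $(g_n)$.

Cover $M$ by relatively compact open sets $U_1,U_2,\dots$ with $\overline{U_n}\subset U_{n+1}$, and put $U_0=U_{-1}=\emptyset$. For $n\ge1$, the compact set $B_n=\overline{U_n}\setminus[U_{n-1}]$ is disjoint from the closed set $[\overline{U_{n-2}}]$. Choose a compactly supported smooth function $c_n\ge0$ on $M$ that is positive on $B_n$ and zero on $[\overline{U_{n-2}}]$.

On $[U_m]$ only $c_1,\dots,c_{m+1}$ can be nonzero. Hence $c=\sum_n c_n$ is smooth, and on $t^{-1}(U_m)$ the function $c\circ s$ vanishes outside the compact set
$$
(t,s)^{-1}\Big(\overline{U_m}\times\bigcup_{n\le m+1}\operatorname{supp}c_n\Big).
$$
So $t$ is proper on the support of $c\circ s$.

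Each orbit meets $B_n$, where $n$ is the least index for which it meets $U_n$. Therefore
$$
I(x)=\int_{t^{-1}(x)}(c\circ s)\,d\lambda^x
$$
is a smooth positive function. Since $s(gh)=s(h)$, the measures $(c\circ s)\lambda^x$ are left-invariant. In particular $I(s(g))=I(t(g))$. The probability measures $\mu^x=I(x)^{-1}(c\circ s)\lambda^x$ then satisfy (H1) and (H2). ∎

## 4. Morita invariance from the same formula

In this section the groupoids need not be proper or Hausdorff.

First, a multiplicative Ehresmann connection exists if and only if there is a form satisfying (2). One direction is Step 4, which did not use properness. Conversely, given $E$, define $\alpha$ by $v-\alpha(v)0_g\in E_g$. Write composable vectors as $v=e+\xi0_g$ and $w=e'+\eta0_k$, with $e,e'\in E$ and $\xi,\eta\in\mathfrak k$. Then $e$ and $e'$ are composable, and (1) gives
$$
vw=ee'+(\xi0_g)0_k+0_g(\eta0_k)=ee'+(\xi+g\cdot\eta)0_{gk}.
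$$
Since $ee'\in E$, this proves (2).

A *Morita equivalence* between $G\rightrightarrows M$ and $G'\rightrightarrows M'$ is a manifold $P$ with surjective submersions $\pi\colon P\to M$ and $\pi'\colon P\to M'$, a left $G$-action along $\pi$, and a commuting right $G'$-action along $\pi'$. One requires that $\pi$ be a principal $G'$-bundle and $\pi'$ a principal $G$-bundle. Differentiating gives commuting actions of $TG$ and $TG'$ on $TP$, which we also write as products.

For $p\in P$, the equation $kp=pk'$ defines an isomorphism $k'\mapsto k$ from the isotropy group of $G'$ at $\pi'(p)$ to that of $G$ at $\pi(p)$. Write its derivative as $\eta\mapsto p\cdot\eta$. Then
$$
(p\cdot\eta)\,0_p=0_p\,\eta,\qquad (gpg')\cdot\eta=g\cdot\big(p\cdot(g'\cdot\eta)\big). \tag{5}
$$

Given a bundle of ideals $\mathfrak k'$ of $G'$, put $\mathfrak k_{\pi(p)}=p\cdot\mathfrak k'_{\pi'(p)}$. By (5), this is well defined and $G$-invariant. To see that it is a smooth subbundle, use local sections of $\pi$ and the formula $p\cdot\eta=d\delta(0_p\eta,0_p)$, where $\delta\colon P\times_{M'}P\to G$ is the smooth map $\delta(gp,p)=g$. Exchanging the roles of $G$ and $G'$ inverts the construction. So $\mathfrak k'\mapsto\mathfrak k$ is a bijection between bundles of ideals.

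**Theorem B** ([FM, Theorem 4.1]). *The bundle $\mathfrak k$ admits a multiplicative Ehresmann connection if and only if $\mathfrak k'$ does.*

*Proof.* By symmetry it suffices to prove one direction. Let $\beta$ be a form on $G'$ satisfying (2) for $\mathfrak k'$. We first construct a smooth family of linear maps $\theta\colon T_pP\to\mathfrak k_{\pi(p)}$ such that
$$
\theta(uw)=\theta(u)+p\cdot\beta(w) \tag{6}
$$
for all composable $u\in T_pP$ and $w\in TG'$.

Over the domain of a local section $\sigma$ of $\pi$, write $p=\sigma(\pi(p))\gamma(p)$. The $G'$-valued map $\gamma$ is smooth, and $\gamma(pg')=\gamma(p)g'$. Hence $d\gamma(uw)=d\gamma(u)w$. By (2) and (5),
$$
\theta_\sigma(u)=\sigma(\pi(p))\cdot\beta(d\gamma(u))
$$
satisfies (6). Combining the $\theta_\sigma$ with an ordinary partition of unity on $M$ preserves (6), because $\pi(pg')=\pi(p)$. This gives $\theta$.

For $v\in T_gG$, choose any $p\in\pi^{-1}(s(g))$ and any $u\in T_pP$ with $d\pi(u)=ds(v)$. Put
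$$
\alpha(v)=\theta(vu)-g\cdot\theta(u).
$$
The map $P\times_{M'}G'\to P\times_MP$, $(p,g')\mapsto(p,pg')$, is a diffeomorphism. So every other choice of $u$, at any point of the fibre, has the form $uw$ with $w\in TG'$. By (6) and (5), this changes $\alpha(v)$ by
$$
(gp)\cdot\beta(w)-g\cdot(p\cdot\beta(w))=0 .
$$
Thus $\alpha$ is well defined.

Taking $u=d\sigma(ds(v))$ shows that $\alpha$ is smooth and linear. The telescoping computation in Step 2(c) gives the second identity in (2). For the first, take $u=0_p$, put $q=gp$, and write $\xi\in\mathfrak k_{t(g)}$ as $q\cdot\eta$ with $\eta\in\mathfrak k'$. By (5) and (6),
$$
\alpha(\xi0_g)=\theta(\xi0_q)=\theta(0_q\eta)=q\cdot\beta(\eta)=\xi .
$$
Hence $\alpha$ satisfies (2), and $\ker\alpha$ is the required connection. ∎
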